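\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\DeclareMathOperator{\conv}{conv}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Fscr}{\mathcal{F}}

\title{\MakeUppercase{Hitting Squares with Strips and an Octagon}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite family of arbitrarily rotated squares in the plane, let $\nu$ be the largest number of pairwise disjoint members, and $\tau$ the smallest number of points needed to hit every member. Caoduro and Seb\H{o} proved that $\tau\le 10\nu$, and that $\tau\le 6\nu$ for squares of equal size.

We give a short, self-contained proof of both bounds. For equal squares, horizontal strips split the family into three parts, each with $\tau\le 2\nu$. For arbitrary squares, the bound comes from a symmetric octagon with two interior points, whose verification amounts to a few exact distances and the inequality $(y-2)^2\ge 0$.
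\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout the paper, families are finite, and squares are closed subsets of the plane with arbitrary orientations. The \emph{packing number} $\nu(\Fscr)$ of a family $\Fscr$ is the largest number of pairwise disjoint sets in it, and its \emph{hitting number} $\tau(\Fscr)$ is the least size of a point set that meets every member. The \emph{chromatic number} $\chi(\Fscr)$ is the least number of colours needed to give intersecting members different colours, and $\Delta(\Fscr)$ is the largest number of members with a common point.

For axis-parallel squares, it is easy to show that $\tau\le4\nu-3$, and that $\tau\le 2\nu-1$ if the sizes are equal \cite{AK,DJ}. Kim, Nakprasit, Pelsmajer, and Skokan \cite{KNPS} and Dumitrescu and Jiang \cite{DJ} obtained linear bounds for the translates and the homothets of any convex body. The first bounds tailored to rotated squares are due to Caoduro and Seb\H{o} \cite{CS}. Table~\ref{tab:bounds} collects the results on squares. Our purpose is to simplify the proofs of the two upper bounds in its last row, for which we know no proofs other than those of \cite{CS}.

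\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
 & \textit{equal sizes} & \textit{arbitrary sizes}\\ \hline
\textit{axis-parallel} (see \cite{AK,DJ}) & $[3/2,\,2]$ & $[3/2,\,4]$\\ \hline
\textit{rotations allowed} \cite{CS} & $[3,\,6]$ & $[4,\,10]$
\end{tabular}
\caption{Intervals containing the supremum of $\tau/\nu$ for families of squares.}
\label{tab:bounds}
\end{table}

All four upper bounds rest on a greedy induction. In the terminology of \cite{CS}, a family is \emph{hitting-$k$-degenerate} if every non-empty subfamily $\Fscr'$ has a member $F$ such that $k$ points hit all the members of $\Fscr'$ that meet $F$, including $F$ itself. Such a family has $\tau\le k\nu$ (Lemma~\ref{lem:greedy}). The geometric content of our proof is the following statement.

\begin{lemma}\label{lem:main}
\leavevmode
\begin{itemize}
\item[$(i)$] For every square $C$ there are $10$ points hitting all the squares that meet $C$ and are at least as large as $C$.
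\item[$(ii)$] Every family of squares of equal size can be partitioned into three hitting-$2$-degenerate subfamilies.
\end{itemize}
\end{lemma}

The main theorem of \cite{CS} follows at once:

\begin{theorem}[Caoduro and Seb\H{o} {\cite[Theorem 1]{CS}}]\label{thm:hitting}
Every family $\Cscr$ of squares satisfies $\tau(\Cscr)\le 10\nu(\Cscr)$. If all its members have the same size, then $\tau(\Cscr)\le 6\nu(\Cscr)$.
\end{theorem}

The bound $6$ is the harder one in \cite{CS}. There, six points are placed to hit all the squares meeting a left-most one. This takes three geometric lemmas, five claims, an optimized offset, and two configurations chosen according to the angle of the square and checked against the regions swept as it rotates. Part $(ii)$ makes this six-point statement unnecessary. Once the family is split into three, only the inscribed and circumscribed disks of the squares matter, and their angles play no role. The splitting is the one Dumitrescu and Jiang use for translates of a convex body \cite[Theorem 1]{DJ}. Our observation is that it tolerates rotations and gives exactly $6$ for squares.

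For the bound $10$ we keep the plan of \cite{CS}: surround $C$ by a polygon, and distinguish whether the centre of a square meeting $C$ is inside or outside it. In \cite{CS} the polygon is an irregular $9$-gon with one interior point, and a separate inequality is checked numerically for each of its nine sides. We place two points inside instead. The remaining eight can then form an octagon with all the symmetries of $C$, so there is a single inequality to check, and it holds by completing a square. No reduction to squares of equal size is needed.

The partition also recovers the colouring bound that \cite{CS} derives from the six-point statement:

\begin{corollary}[{\cite[Theorem 3, second part]{CS}}]\label{cor:colouring}
Every family $\Cscr$ of squares of equal size satisfies $\chi(\Cscr)\le 6\Delta(\Cscr)$.
\end{corollary}

Section~\ref{sec:tools} contains the two tools we need. Section~\ref{sec:proofs} proves Lemma~\ref{lem:main}, Theorem~\ref{thm:hitting}, and Corollary~\ref{cor:colouring}, and Section~\ref{sec:end} closes with two questions. No cited result is used in the proofs.

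\section{Framework and tools}\label{sec:tools}

We first recall the greedy induction, and then describe how a square can miss a set of small diameter. We write $c(S)$ for the centre of a square $S$, $[a,b]$ for the segment joining two points, and $p_x,p_y$ for the coordinates of a point $p$.

\subsection{Hitting greedily}

The following argument is standard \cite{KNPS,DJ,CS}.

\begin{lemma}\label{lem:greedy}
A hitting-$k$-degenerate family $\Fscr$ satisfies $\tau(\Fscr)\le k\nu(\Fscr)$.
\end{lemma}
\begin{proof}
Choose $F$ as in the definition, hit the members that meet $F$ with $k$ points, delete these members, and repeat until nothing is left. The chosen sets are pairwise disjoint, so there are at most $\nu(\Fscr)$ rounds.
\end{proof}

\subsection{Missing a small set}

The next lemma is needed only for the bound $10$. Its first part is the ``triangular patch'' of \cite[Lemma 4]{CS}, which is also a known tool for packing unit squares in a square \cite{Friedman,Stromquist}. Its second part is a form of the argument with Thales' theorem in \cite[Lemma 5]{CS}. We read off both from one choice of coordinates.

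\begin{lemma}\label{lem:corner}
Let $S$ be a square, and let $X$ be a set disjoint from $S$ whose diameter is at most the side length of $S$. Then:
\begin{itemize}
\item[$(i)$] $c(S)\notin\conv(X)$;
\item[$(ii)$] if $a,b\in X$, $z\in S$, and $[c(S),z]$ meets $[a,b]$, then $(a-z)\cdot(b-z)<0$.
\end{itemize}
\end{lemma}
\begin{proof}
Take coordinates in which $S=[-s,s]^2$. As its diameter is at most $2s$, the set $X$ cannot meet both $\{x<-s\}$ and $\{x>s\}$, and likewise for $y$. Reversing the axes if necessary, we may assume that \emph{both coordinates of every point of $X$ are at least $-s$}. Each point of $X$ also has a coordinate greater than $s$, since it is not in $S$. Hence $x+y>0$ on $X$, which proves $(i)$.

For $(ii)$, note that $[a,b]$ meets $S$, so the same coordinate cannot exceed $s$ at both $a$ and $b$. Exchanging $a$ and $b$ if necessary, we have $a_x,b_y>s$ and $|a_y|,|b_x|\le s$. Thus the linear function
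\[
f(x,y):=(b_y-a_y)\,x+(a_x-b_x)\,y
\]
has positive coefficients, and $f(a)=f(b)=a_xb_y-a_yb_x>0$. Since $f$ vanishes at $c(S)$ and takes this positive value on $[c(S),z]$, we get $f(z)\ge f(a)=f(b)$. Therefore $z_x\le s<a_x$ forces $z_y>a_y$, and $z_y\le s<b_y$ forces $z_x>b_x$. So both terms of
\[
(a-z)\cdot(b-z)=(a_x-z_x)(b_x-z_x)+(a_y-z_y)(b_y-z_y)
\]
are negative.
\end{proof}

\section{Deducing the bounds}\label{sec:proofs}

Section~\ref{sub:hitting} proves the two parts of Lemma~\ref{lem:main}, which are independent of each other, and then Theorem~\ref{thm:hitting}. Section~\ref{sub:colouring} treats colouring.

\subsection{Hitting squares}\label{sub:hitting}

\begin{proof}[Proof of Lemma~\ref{lem:main}$(i)$]
Choose the axes and the unit so that $C=[-3,3]^2$. Let $P\supseteq C$ be the convex octagon with vertices
\[
(\pm7,0),\qquad (0,\pm7),\qquad (\pm4,\pm4),
\]
and let $u:=(\frac43,\frac43)$ (Figure~\ref{fig:octagon}). Every side of $P$ has length $5$. Our ten points are $u$, $-u$, and the vertices of $P$. Suppose that a square $S$ of side at least $6$ contains a point $z=(x,y)$ of $C$, but none of the ten points.

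\smallskip
\noindent\textbf{Case a}: $c(S)\in P$.

Join $u$ to the five vertices $(4,-4)$, $(7,0)$, $(4,4)$, $(0,7)$, $(-4,4)$, join $-u$ to their negatives, and join $u$ to $-u$. This cuts $P$ into ten triangles. Up to symmetry, the new edges have squared lengths
\[
\|u-(4,-4)\|^2=\tfrac{320}{9},\qquad \|u-(7,0)\|^2=\tfrac{305}{9},\qquad \|u-(4,4)\|^2=\|2u\|^2=\tfrac{128}{9},
\]
all less than $\frac{324}{9}=6^2$. So the vertex set of a triangle containing $c(S)$ contradicts Lemma~\ref{lem:corner}$(i)$.

\smallskip
\noindent\textbf{Case b}: $c(S)\notin P$.

Now $[c(S),z]$ meets a side $[a,b]$ of $P$, and Lemma~\ref{lem:corner}$(ii)$ with $X=\{a,b\}$ gives $(a-z)\cdot(b-z)<0$. The symmetries of $C$ permute the sides of $P$ transitively, so we may assume that $a=(7,0)$ and $b=(4,4)$. But $x\le3$, and so
\[
(a-z)\cdot(b-z)=(7-x)(4-x)-y(4-y)\ \ge\ 4-4y+y^2=(y-2)^2\ \ge\ 0,
\]
a contradiction.
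\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\fill[blue!12] (-3,-3) rectangle (3,3);
\draw[blue!60] (-3,-3) rectangle (3,3);
\draw[thick] (7,0)--(4,4)--(0,7)--(-4,4)--(-7,0)--(-4,-4)--(0,-7)--(4,-4)--cycle;
\coordinate (u) at (1.3333,1.3333);
\coordinate (w) at (-1.3333,-1.3333);
\draw (u)--(w);
\foreach \x/\y in {4/-4,7/0,4/4,0/7,-4/4}{\draw (u)--(\x,\y); \fill (\x,\y) circle (0.17);}
\foreach \x/\y in {-4/4,-7/0,-4/-4,0/-7,4/-4}{\draw (w)--(\x,\y); \fill (\x,\y) circle (0.17);}
\fill (u) circle (0.17);
\fill (w) circle (0.17);
\draw[dashed] (5.5,2) circle (2.5);
\node at (0.4,1.15) {$u$};
\node at (-0.2,-1.15) {$-u$};
\node at (-2.3,-0.6) {\small $C$};
\node[below right] at (7,0) {$(7,0)$};
\node[above] at (4.6,4.5) {$(4,4)$};
\node[above] at (0,7) {$(0,7)$};
\node[above left] at (-4,4) {$(-4,4)$};
\node[below right] at (4,-4) {$(4,-4)$};
\end{tikzpicture}
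\caption{The square $C$ (shaded), the ten points, and the triangles of Case a. The dashed circle bounds the open disk $\{z:(a-z)\cdot(b-z)<0\}$ of Case b, which misses $C$.}
\label{fig:octagon}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:main}$(ii)$]
Scale the family $\Cscr$ so that its squares have side $\sqrt2$. Each square then contains the disk of radius $\frac{\sqrt2}2$ about its centre, and is contained in the concentric disk of radius $1$. In particular, intersecting squares have centres at distance at most $2$.

Cut the plane into the strips $T_j:=\mathbb{R}\times[j-\frac12,j+\frac12)$, $j\in\mathbb{Z}$. For $r\in\{0,1,2\}$, let $\Cscr_r$ consist of the squares centred in a strip $T_j$ with $j\equiv r\pmod 3$. Points in two different such strips are more than $2$ apart, so intersecting members of $\Cscr_r$ are centred in the same strip.

In a non-empty subfamily of $\Cscr_r$, choose a square $C$ whose centre has the smallest first coordinate $x_0$, and let $T_j$ be the strip containing $c(C)$. Any member $S$ of the subfamily that meets $C$ has its centre in the rectangle
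\[
[x_0,x_0+2]\times[j-\tfrac12,j+\tfrac12].
\]
This rectangle is the union of two $1\times1$ squares, centred at $(x_0+\frac12,j)$ and $(x_0+\frac32,j)$. One of these two points is therefore within distance $\frac{\sqrt2}{2}$ of $c(S)$, and so lies in $S$. Hence $\Cscr_r$ is hitting-$2$-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Applying Lemma~\ref{lem:main}$(i)$ to a smallest square of each non-empty subfamily shows that $\Cscr$ is hitting-$10$-degenerate. By Lemma~\ref{lem:greedy}, $\tau(\Cscr)\le10\nu(\Cscr)$. If the sizes are equal, let $\Cscr_0,\Cscr_1,\Cscr_2$ be the subfamilies given by Lemma~\ref{lem:main}$(ii)$. By Lemma~\ref{lem:greedy} again,
\[
\tau(\Cscr)\le\sum_{r=0}^2\tau(\Cscr_r)\le\sum_{r=0}^2 2\nu(\Cscr_r)\le6\nu(\Cscr).\qedhere
\]
\end{proof}

\subsection{Colouring equal squares}\label{sub:colouring}

\begin{proof}[Proof of Corollary~\ref{cor:colouring}]
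Take the same three subfamilies, and argue in each as in \cite[Lemma 3]{CS}. Two points hit at most $2\Delta(\Cscr)$ squares, so every non-empty subfamily of $\Cscr_r$ has a member meeting at most $2\Delta(\Cscr)-1$ of the others. Colouring that member last, we see by induction that $2\Delta(\Cscr)$ colours suffice for $\Cscr_r$. Use disjoint sets of colours for $r=0,1,2$.
\end{proof}

\section{Conclusion and open questions}\label{sec:end}

We obtained both bounds of Theorem~\ref{thm:hitting} with exact calculations that can be checked by hand. The constants are those of \cite{CS}, so the gaps in Table~\ref{tab:bounds} remain.

A unit square can meet seven pairwise disjoint unit squares \cite[Section 5]{CS}, so the number $10$ in Lemma~\ref{lem:main}$(i)$ cannot be lowered below $7$. Merging $u$ and $-u$ into the centre of the octagon does not save a point, since the square $[\frac12,\frac{13}2]\times[-3,3]$ would then be missed.

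\begin{question}
Does Lemma~\ref{lem:main}$(i)$ hold with $9$ points?
\end{question}

The proof of the bound $6$ works for any family of sets, convex or not, each of which contains a disk of radius $\frac{\sqrt2}{2}$ and lies in the concentric disk of radius $1$. Since it uses so little about squares, it is natural to ask:

\begin{question}
Does every family of squares of equal size satisfy $\tau\le5\nu$?
\end{question}

\begin{thebibliography}{9}

\bibitem{AK}
R.~Ahlswede and I.~Karapetyan.
Intersection graphs of rectangles and segments.
In \emph{General Theory of Information Transfer and Combinatorics}, Lecture Notes in Computer Science 4123, pages 1064--1065. Springer, 2006.

\bibitem{CS}
M.~Caoduro and A.~Seb\H{o}.
Packing, hitting, and colouring squares.
arXiv:2206.02185, 2022.

\bibitem{DJ}
A.~Dumitrescu and M.~Jiang.
Piercing translates and homothets of a convex body.
\emph{Algorithmica}, 61:94--115, 2011. arXiv:0910.4172.

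\bibitem{Friedman}
E.~Friedman.
Packing unit squares in squares: a survey and new results.
\emph{Electronic Journal of Combinatorics}, Dynamic Survey DS7, 2009.

\bibitem{KNPS}
S.-J.~Kim, K.~Nakprasit, M.~J.~Pelsmajer, and J.~Skokan.
Transversal numbers of translates of a convex body.
\emph{Discrete Mathematics}, 306:2166--2173, 2006.

\bibitem{Stromquist}
W.~Stromquist.
Packing 10 or 11 unit squares in a square.
\emph{Electronic Journal of Combinatorics}, 10(1):R8, 2003.

\end{thebibliography}

\end{document}
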